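# Equivariant group extensions and the Hopf formula from a Cayley graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inassaridze introduced a (co)homology theory for a group $G$ with operator group $\Gamma$ in order to classify the extensions of $G$ that have an equivariant section. We prove his classification theorem directly from the definitions, without cotriples, simplicial objects, the bar resolution or factor sets. The chain complex of a Cayley graph begins a relative resolution, and every extension is a quotient of one fixed semidirect product. The same graph gives the equivariant Hopf formula. We also correct two applications stated in the original paper.

## 1. The theorem

We use the definitions of [I1]. Fix a group $\Gamma$. A *$\Gamma$-group* is a group on which $\Gamma$ acts by automorphisms. A *$\Gamma$-section* of a surjection is an equivariant right inverse, not necessarily a homomorphism. Fix a $\Gamma$-group $G$ and put $\Lambda=\mathbb Z[G\rtimes\Gamma]$.

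**(Co)homology.** For a $\Gamma$-set $X$, let $\mathbb ZG[X]$ be the free $\mathbb ZG$-module on symbols $[x]$, with $\sigma(g[x])=\sigma(g)[\sigma x]$ for $\sigma\in\Gamma$. Such $\Lambda$-modules are called *relatively free*. A *relative resolution* is an exact sequence of $\Lambda$-modules
$$\cdots\to Q_1\to Q_0\to\mathbb Z\to0$$
in which each $Q_i$ is relatively free and each map has a $\Gamma$-section over its image. By definition,
$$H^n_\Gamma(G,A)=H^n(\operatorname{Hom}_\Lambda(Q,A)),\qquad H_n^\Gamma(G)=H_n(\mathbb Z\otimes_\Lambda Q).$$
Any relative resolution may be used. Indeed, a $\Lambda$-map out of $\mathbb ZG[X]$ is just a $\Gamma$-map out of $X$, so the usual comparison theorem applies.

**Extensions.** An *extension* of $G$ by a $\Lambda$-module $A$ will mean an exact sequence of $\Gamma$-groups
$$0\to A\to E\to G\to1$$
that induces the given $G$-action on $A$ and **has a $\Gamma$-section** $G\to E$. An *equivalence* is a $\Gamma$-homomorphism inducing the identity on $A$ and $G$. It is automatically bijective. Let $\mathcal E_\Gamma(G,A)$ be the set of equivalence classes.

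An extension is *central* if both $G$ and $\Gamma$ act trivially on $A$. A central extension is *universal* if it has exactly one $\Gamma$-homomorphism over $G$ to every central extension of $G$.

**Presentations.** For a normal $\Gamma$-subgroup $S$ of a $\Gamma$-group $P$, let $[P,S]_\Gamma$ be generated by the elements $x\,\sigma(y)x^{-1}y^{-1}$, where $x\in P$, $y\in S$ and $\sigma\in\Gamma$. Thus $S/[P,S]_\Gamma$ is the largest quotient of $S$ on which $P$ and $\Gamma$ act trivially. Call $P$ *$\Gamma$-perfect* if $P=[P,P]_\Gamma$.

A *projective presentation* of $G$ is a $\Gamma$-homomorphism $P\to G$ with a $\Gamma$-section, where $P$ is an equivariant retract of the free group on a $\Gamma$-set.

**Theorem** (Inassaridze). *Let $\Gamma$ be any group and $G$ any $\Gamma$-group.*

**(a)** *For every $\Lambda$-module $A$ there is a bijection $H^2_\Gamma(G,A)\cong\mathcal E_\Gamma(G,A)$.*

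**(b)** *For every projective presentation $P\to G$ with kernel $S$,*
$$H_2^\Gamma(G)\cong\frac{S\cap[P,P]_\Gamma}{[P,S]_\Gamma}.$$

**(c)** *If $G$ is $\Gamma$-perfect, then $[P,P]_\Gamma/[P,S]_\Gamma\to G$ is its universal central extension.*

Part (a) is Theorem 20 of [I1]. We regard it as the main theorem, since it solves the problem for which the theory was introduced. Parts (b) and (c) form its homological companion, Theorem 17.

## 2. Earlier proofs and what is new

I know of two routes to (a).

* The proof in [I1] first identifies $H^*_\Gamma$ with the cotriple derived functors of derivations. It then passes between extensions and derivations on a simplicial kernel.
* The simpler route uses equivariant factor sets. It is mentioned in [I1]. Aquino, Jimenez, Mijangos and Morales Meléndez [AJMM, §3.1] follow it, checking equivariance and referring to the classical argument for the rest. Written out from the definition above, it needs the bar resolution through degree three, the cocycle identity, the change-of-section formula, the group axioms for a twisted product, and a check that two constructions are mutually inverse.

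The proof of (b) in [I1] uses nonabelian derived functors, Quillen's spectral sequences to compare resolutions, and a commutator calculation in a pseudosimplicial group. Inassaridze and Khmaladze [IK] obtain higher Hopf formulas using $n$-fold Čech derived functors.

**What is new** is the proof of the equivariant theorem given in §3. Its key point is that the chain complex of the Cayley graph on all elements of $G$ has the required $\Gamma$-sections. For (a), we then define a single map and observe that its fibres are cosets. None of the five steps of the factor-set proof is needed. In particular, each extension is constructed as a quotient group, so there is no multiplication to invent or verify. For (b), all the simplicial machinery is replaced by taking coinvariants of one map.

For $\Gamma=1$, the use of free presentations is classical and due to Hopf [H], Eilenberg–Mac Lane [EM] and Mac Lane [M]. Sequence (1) below is the classical relation sequence [B, §II.5], and the uniqueness argument in §3.4 follows [Mi, §5]. We prove what we use of these. The only outside input is the elementary description of $\pi_1$ and $H_1$ of a graph.

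## 3. Proof of the theorem

Let $F$ be the free group on $X=\{x_g:g\in G\}$, with $\sigma(x_g)=x_{\sigma g}$. Write $w\mapsto\bar w$ for the homomorphism $F\to G$ sending $x_g$ to $g$, and let $R$ be its kernel. Conjugation and the $\Gamma$-action make $R^{\rm ab}$ a $\Lambda$-module.

Let $F$ act on $\Lambda$-modules through $G$. Write $\operatorname{Der}_\Gamma(F,A)$ for the group of equivariant maps $d:F\to A$ satisfying $d(vw)=d(v)+\bar v\,d(w)$. These conditions say that $w\mapsto(d(w),w)$ is a $\Gamma$-homomorphism into $A\rtimes F$. So every $\Gamma$-map $X\to A$ extends uniquely to such a derivation.

Put $C=\mathbb ZG[X]$, and let $D:F\to C$ be the derivation with $D(x)=[x]$ for $x\in X$. Then $u\mapsto uD$ identifies $\operatorname{Hom}_\Lambda(C,A)$ with $\operatorname{Der}_\Gamma(F,A)$.

### 3.1. The Cayley graph

Consider the graph with vertex set $G$ and an edge $h[x_g]$ from $h$ to $hg$ for all $g,h\in G$. Its chain complex is $\partial:C\to\mathbb ZG$. A word $w$ traces a path from $1$ to $\bar w$, whose chain is $D(w)$. The graph is connected and its fundamental group is $R$, so its first homology is $R^{\rm ab}$. Hence
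$$0\to R^{\rm ab}\xrightarrow{D}C\xrightarrow{\partial}\mathbb ZG\xrightarrow{\varepsilon}\mathbb Z\to0\tag{1}$$
is exact. The maps are $\Lambda$-linear. For $D$, this follows from its equivariance and $D(wrw^{-1})=\bar wD(r)$ for $r\in R$.

The map $n\mapsto n\cdot1$ is a $\Gamma$-section of $\varepsilon$. The additive $\Gamma$-map $s:\mathbb ZG\to C$ given by $s(g)=[x_g]$ satisfies $\partial s(z)=z-\varepsilon(z)$. It is therefore a $\Gamma$-section of $\partial$ over its image.

Every $\Lambda$-module $M$ is a quotient of $\mathbb ZG[M]$ with $\Gamma$-section $m\mapsto[m]$. So $Q_0=\mathbb ZG$ and $Q_1=C$ extend to a relative resolution, and $\operatorname{coker}(Q_3\to Q_2)=R^{\rm ab}$. Left exactness of Hom and right exactness of $\otimes$ give
$$H^2_\Gamma(G,A)=\operatorname{Hom}_\Lambda(R^{\rm ab},A)\big/\operatorname{Der}_\Gamma(F,A)|_R,\tag{2}$$
$$H_2^\Gamma(G)=\ker\big(\mathbb Z\otimes_\Lambda R^{\rm ab}\to\mathbb Z\otimes_\Lambda C\big).\tag{3}$$

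### 3.2. Proof of (a)

For $\varphi\in\operatorname{Hom}_\Lambda(R^{\rm ab},A)$, put
$$N_\varphi=\{(-\varphi(r),r):r\in R\}\ \subset\ A\times R\ \subset\ A\rtimes F.$$
This subgroup is a complement to $A$ in $A\times R$. It commutes with $A$, and it is stable under $\Gamma$ and under conjugation by $F$ because $\varphi$ is $\Lambda$-linear. Therefore
$$E_\varphi=(A\rtimes F)/N_\varphi$$
is an extension of $G$ by $A$, with $\Gamma$-section $g\mapsto(0,x_g)N_\varphi$.

Now fix any extension $E$, with $\Gamma$-section $t$. Call a $\Gamma$-homomorphism $F\to E$ over $G$ a *lift*. One lift is given by $\lambda_0(x_g)=t(g)$, and it restricts to a $\Lambda$-map $R^{\rm ab}\to A$. The lifts are exactly the maps $w\mapsto d(w)\lambda_0(w)$ with $d\in\operatorname{Der}_\Gamma(F,A)$.

The $\Gamma$-homomorphisms $A\rtimes F\to E$ over $G$ that are the identity on $A$ are exactly the maps $(a,w)\mapsto a\lambda(w)$ with $\lambda$ a lift. Such a map kills $N_\varphi$ precisely when $\lambda|_R=\varphi$. Thus
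$$E_\varphi\text{ is equivalent to }E\iff\varphi\in\lambda_0|_R+\operatorname{Der}_\Gamma(F,A)|_R.$$
So the fibre of $\varphi\mapsto[E_\varphi]$ over every class $[E]$ is exactly one of the cosets in (2). This proves (a). ∎

### 3.3. Proof of (b) for $P=F$

We have $\mathbb Z\otimes_\Lambda R^{\rm ab}=R/[F,R]_\Gamma$. The groups $F/[F,F]_\Gamma$ and $\mathbb Z\otimes_\Lambda C$ are both free abelian on the orbit set $X/\Gamma$. The derivation $D$ becomes a homomorphism after passing to $\mathbb Z\otimes_\Lambda C$, and it identifies these bases. So (3) reads
$$H_2^\Gamma(G)=\ker\big(R/[F,R]_\Gamma\to F/[F,F]_\Gamma\big)=\frac{R\cap[F,F]_\Gamma}{[F,R]_\Gamma}.$$

### 3.4. Arbitrary presentations, and (c)

Let $P\to G$ be a projective presentation with kernel $S$. Put
$$\widetilde P=P/[P,S]_\Gamma,\qquad U_P=[\widetilde P,\widetilde P]_\Gamma=[P,P]_\Gamma/[P,S]_\Gamma.$$
Then $\widetilde P$ is a central extension of $G$. Every central extension $E$ of $G$ has the following two properties.

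* **Existence.** *There is a $\Gamma$-homomorphism $\widetilde P\to E$ over $G$.* Write $P$ as a retract of a free group $F'$ on a $\Gamma$-set. Lift $F'\to P\to G$ to $E$ by using a $\Gamma$-section on the basis, and restrict to $P$. The image of $S$ is central and $\Gamma$-fixed, so $[P,S]_\Gamma$ is killed.
* **Uniqueness.** *Two $\Gamma$-homomorphisms $f,f':B\to E$ with the same composite to $G$ agree on $[B,B]_\Gamma$.* Indeed, $b\mapsto f(b)f'(b)^{-1}$ is a $\Gamma$-invariant homomorphism to an abelian group.

Existence gives maps $\widetilde P\rightleftarrows\widetilde F$ over $G$. By uniqueness they restrict to inverse isomorphisms $U_P\cong U_F$. Taking the kernels of the maps to $G$ and applying §3.3 proves (b).

Suppose that $G$ is $\Gamma$-perfect, and let $Z=\ker(\widetilde P\to G)$. Then $U_P$ maps onto $G$, so $\widetilde P=U_PZ$. Choose a set-theoretic section $z:\widetilde P/U_P\to Z$. It is equivariant because $\Gamma$ acts trivially on both groups. If $t$ is a $\Gamma$-section of $\widetilde P\to G$, then
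$$g\mapsto t(g)\,z\big(t(g)U_P\big)^{-1}$$
is a $\Gamma$-section with values in $U_P$. So $U_P$ is a central extension of $G$.

Since $Z$ is central and $\Gamma$-fixed, $U_P=[U_PZ,U_PZ]_\Gamma=[U_P,U_P]_\Gamma$. Existence and uniqueness now show that $U_P$ is universal. This proves (c). ∎

**Remark.** Exactness of (1) can also be checked without topology. Define an additive map $\rho:C\to R^{\rm ab}$ by $\rho(h[x_g])=x_hx_gx_{hg}^{-1}$. For $r\in R$, telescoping gives $\rho D(r)=x_1rx_1^{-1}$, which equals $r$ in $R^{\rm ab}$ because $x_1\in R$. Evaluation on edges gives $D\rho=\mathrm{id}-s\partial$. Together with $\partial D(w)=\bar w-1$ and $\partial s(z)=z-\varepsilon(z)$, these identities prove exactness.

## 4. The two applications in the original paper

The introduction of [I1] highlights two further results, Theorem 22 and Corollary 24. As stated, the former and the first assertion of the latter are false. We give counterexamples and prove corrected versions. Nothing above depends on this section.

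### 4.1. Spaces

Let $G\rtimes\Gamma$ act on a space $T$, with $G$ acting freely and $T\to T/G$ a covering. Assume that the augmented singular complex of $T$ is exact and that each of its maps has a $\Gamma$-section over its image. This holds, for example, if $T$ is $\Gamma$-contractible. For trivial coefficients $A$, Theorem 22 of [I1] identifies $H^*_\Gamma(G,A)$ with the equivariant cohomology of $T/G$, computed there by invariant singular cochains:
$$H^n_\Gamma(G,A)\cong H^n\big(\operatorname{Hom}_\Gamma(S_*(T/G),A)\big).\tag{4}$$

**Counterexample.** Let $G=\mathbb Z$ act on $T=\mathbb R$ by translation, let $\Gamma=\{1,\sigma\}$ act on both by negation, and take $A=\mathbb Z/2$. By (1), $H^1_\Gamma(G,A)$ is the group of $\Gamma$-invariant homomorphisms $G\to A$, which is $\mathbb Z/2$.

The first homology of the circle $T/G$ is generated by $\alpha-\sigma\alpha$, where $\alpha$ is an arc joining the two fixed points. An invariant 1-cocycle vanishes on this cycle, so it is a coboundary $\delta b$. The function $b\sigma-b$ is constant and vanishes at a fixed point, so $b$ is invariant. Hence the right side of (4) is zero for $n=1$.

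**Proposition 1.** *Formula (4) holds if, in addition, $T\to T/G$ has a set-theoretic $\Gamma$-section.*

*Proof.* The singular simplices whose first vertex lies in the image of the section form a $\Gamma$-stable $\mathbb ZG$-basis of $S_*(T)$. Thus $S_*(T)$ is a relative resolution. Unique lifting of simplices gives $S_*(T)_G=S_*(T/G)$, and (4) follows. ∎

This is the argument of [I1]. The added hypothesis supplies the missing $\Gamma$-stable basis.

### 4.2. The functor $K_2$

Let $J$ be a ring, not necessarily unital, and let $J^+=J\oplus\mathbb Z$ be its unitalization. As in [I1, §6], define $\mathrm{St}(J)$, $\mathrm E(J)$ and $K_2(J)$ as the kernels of the maps induced by $J^+\to\mathbb Z$. The group $\Gamma=\mathrm{St}(\mathbb Z)$ acts by conjugation, and $\mathrm{St}(J^+)=\mathrm{St}(J)\rtimes\Gamma$.

Theorem 23 and Corollary 24 of [I1] assert that $\beta:\mathrm{St}(J)\to\mathrm E(J)$ is a universal central extension in the sense of §1, and that $H_2^\Gamma(\mathrm E(J))\cong K_2(J)$.

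We use the following standard facts about unital rings (see [Mi, §§5, 8, 10]).

* The Steinberg group is the ordinary universal central extension of the elementary group. In particular it is perfect, it commutes with finite products of rings, and homomorphisms out of it lift uniquely through ordinary central extensions.
* The group $K_2(\mathbb Z)$ has order two. It is generated by the commutator of lifts of $\operatorname{diag}(-1,-1,1)$ and $\operatorname{diag}(-1,1,-1)$.

Let $M\subset K_2(J)$ be generated by the elements $\sigma(y)y^{-1}$, where $y\in\mathrm{St}(J)$ and $\sigma\in\Gamma$ fixes $\beta(y)$. Quotients of this kind appear in Inassaridze's later paper [I2, §§3, 8] and in Moravec's work on Bogomolov multipliers [Mo]. The passage to semidirect products below is taken from [I1].

**Proposition 2.** *The universal central extension of $\mathrm E(J)$ is $\mathrm{St}(J)/M$, and*
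$$H_2^\Gamma(\mathrm E(J))\cong K_2(J)/M,\qquad H_2^\Gamma(\mathrm{St}(J))=0.$$
*For $J=\mathbb Z$, the map $\beta$ has no $\Gamma$-section, and $H_2^\Gamma(\mathrm E(J))=0$ although $K_2(J)\cong\mathbb Z/2$.*

*Proof.* The perfect group $\mathrm{St}(J)\rtimes\Gamma$ maps onto the abelian group $\mathrm{St}(J)/[\mathrm{St}(J),\mathrm{St}(J)]_\Gamma$. So $\mathrm{St}(J)$ and its $\Gamma$-quotients are $\Gamma$-perfect.

Let $G$ be $\mathrm{St}(J)$ or $\mathrm E(J)$, and let $Y\to G$ be a central extension with $\Gamma$-section $t$. The map $\mathrm{St}(J^+)\to G\rtimes\Gamma$ lifts to the ordinary central extension $Y\rtimes\Gamma$. By uniqueness of lifts from $\mathrm{St}(\mathbb Z)$, this lift is the standard inclusion on $\Gamma$. It therefore restricts to a $\Gamma$-homomorphism $f:\mathrm{St}(J)\to Y$ over $G$, which is unique by §3.4.

For $G=\mathrm{St}(J)$, this says that the identity is universal. Parts (b) and (c) give $H_2^\Gamma(G)=0$.

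Now take $G=\mathrm E(J)$. If $\sigma$ fixes $g\in G$, it fixes $t(g)$, and hence the whole fibre of $Y$ over $g$. So $f$ kills $M$. By the definition of $M$, the stabilizer of $g$ also fixes each lift of $g$ to $\mathrm{St}(J)/M$. Choosing a lift of one point in each orbit therefore defines a $\Gamma$-section. Thus $\mathrm{St}(J)/M$ is universal, and (b) and (c) identify its kernel with $H_2^\Gamma(G)$.

Finally, let $J=\mathbb Z$. The map $(a,n)\mapsto(a+n,n)$ identifies $J^+$ with $\mathbb Z\times\mathbb Z$, and the adjoined copy of $\mathbb Z$ with the diagonal. Hence $\mathrm{St}(J)$ is $\mathrm{St}(\mathbb Z)$ with its conjugation action. The two diagonal matrices above commute, so $M=K_2(J)\cong\mathbb Z/2$. If $\beta$ had a $\Gamma$-section, we could take $Y=\mathrm{St}(J)$ and $f=\mathrm{id}$, which would force $M$ to be trivial. ∎
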